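\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LG}{\widetilde{LG}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{Spin frames and the Connes fusion of spinors on loop space}
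\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A fusive spin structure on the loop space of a spin manifold determines a Connes fusion product on the spinor bundle of that loop space. This was predicted by Stolz and Teichner and proved by Kristel and Waldorf. We give a proof that reads the product off from the definition of Connes fusion. A point of the spin structure is regarded as a unitary bounded vector in a fibre of the spinor bundle. Tensoring with it trivializes the Connes fusion of two fibres, and a one-line calculation shows that these trivializations transform in the same way as the loop-fusion product. The result is a closed formula, from which associativity and smoothness follow directly.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is a short proof of a theorem of Kristel and Waldorf \cite[Theorem 5.3.1]{KW20}, predicted by Stolz and Teichner \cite{ST}: the spinor bundle on the loop space of a string manifold carries a Connes fusion product.

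Let $M$ be a spin manifold of dimension $d$. A spin structure on $LM$ is a principal bundle $\Pc$ for a central extension of $L\Spin(d)$ \cite{Ki}, and the spinor bundle $\F$ is associated to $\Pc$ by a representation on a Fock space $F$. Every path $\beta$ in $M$ carries a von Neumann algebra $\N_\beta$. If two paths $\beta_1,\beta_2$ form a loop $\beta_1\cup\beta_2$, then the fibre $\F_{\beta_1\cup\beta_2}$ is an $\N_{\beta_1}$-$\N_{\beta_2}$-bimodule. A string structure on $M$ supplies a product $\lambda$ on $\Pc$ that covers the deletion of a common segment of two loops \cite{Wal}. The theorem (Theorem~\ref{th:main} below) says that $\lambda$ determines unitary intertwiners
\[
\chi_{\beta_1,\beta_2,\beta_3}:\F_{\beta_1\cup\beta_2}\boxtimes_{\N_{\beta_2}}\F_{\beta_2\cup\beta_3}\to\F_{\beta_1\cup\beta_3}.
\]

Our proof consists of three observations about points $p,q\in\Pc$ that can be multiplied by $\lambda$. We call such points \emph{spin frames}, and view them as unitary maps from $F$ onto fibres of $\F$.
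\begin{enumerate}[(1)]
\item Connes fusion is built from bounded vectors, i.e., from right module maps $L^2(\N_{\beta_2})\to\F_{\beta_1\cup\beta_2}$. The spin frame $p$ gives a \emph{unitary} bounded vector $\hat p$.
\item Because $\hat p$ is unitary, every vector of the Connes fusion equals $\hat p\otimes qv$ for exactly one $v\in F$.
\item A change of $p$ and $q$ multiplies $\hat p$ by an element of $\N_{\beta_2}$. Moving this element across the tensor sign produces the rule by which $\lambda(p,q)$ changes.
\end{enumerate}
The fusion product is therefore given by the formula
\[
\chi_{\beta_1,\beta_2,\beta_3}(\hat p\otimes qv)=\lambda(p,q)v .
\]
The same formula gives associativity (Proposition~\ref{prop:ass}) and smoothness (Proposition~\ref{prop:smooth}).

Let us compare this with earlier work. The original proof shows that Connes fusion is functorial along isomorphisms of algebras \cite[Proposition A.2.3]{KW20}, uses this to define a multiplicative Connes fusion of implementers \cite[Section 3.4]{KW20}, and identifies that operation with the loop-fusion product of \cite{KW19}, see \cite[Theorem 4.3.2]{KW20}. Associativity then rests on the coherence of associators and unitors. Ludewig \cite{Lu} simplified the analytic framework, and proved with super bundle 2-gerbes that, for $d\geq5$, a spinor bundle with fusion product exists if and only if $M$ is string. Kristel, Ludewig and Waldorf \cite{KLW22} exhibited the resulting structure as a 2-Hilbert bundle associated to a representation of the string 2-group \cite{KLW23}.

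The closest precursors of observation (3) are \cite[Theorem 4.3.2]{KW20}, to which it is equivalent, and the more general naturality square for twisted standard bimodules in \cite[Section 1.2]{KLW22}; see also \cite[Example A.6]{Lu}. Thus the identity behind (3) is not new, and neither is the plan of defining $\chi$ in a frame and then changing the frame. The simplification comes from putting the spin frame itself into the Connes fusion, so that the identity becomes an instance of the relation $xa\otimes\xi=x\otimes a\xi$. We need no Connes fusion of implementers, no composition law for fused intertwiners, no coherence of associators and unitors, and no twisted bimodules, 2-groups or 2-gerbes.

No result of \cite{KW20} is used. Beyond general Tomita--Takesaki theory, we quote the classical facts on free fermions in Theorem~\ref{th:fermions} and Haagerup's Theorem~\ref{th:haagerup}. Both are needed already to state the main theorem, and they underlie all the constructions just mentioned.

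Sections~\ref{sec:fermions} and~\ref{sec:spin} set up the objects that occur in the theorem, and Section~\ref{sec:main} proves it. Section~\ref{sec:string} is a supplement on the passage from string structures to our setting. Appendix~\ref{app} fixes the definitions of standard forms and of Connes fusion.

\section{The free fermions on the circle}\label{sec:fermions}

Here we describe the typical fibre of the spinor bundle. Throughout, $G:=\Spin(d)$ with $d\geq2$. For a manifold $X$, let $PX$ be the set of smooth paths $[0,\pi]\to X$ that are constant near both ends, and let $PX^{[k]}$ be the set of $k$-tuples of such paths with a common initial point and a common end point. For $(\beta_1,\beta_2)\in PX^{[2]}$, the loop $\beta_1\cup\beta_2\in LX$ is $\beta_1(-t)$ on $[-\pi,0]$ and $\beta_2(t)$ on $[0,\pi]$. With this parameterization the first path occupies the lower semicircle, which is the half that acts from the left in \cite{KW20}.

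\subsection{Fock space as a standard form}

We identify the odd spinors on the circle with $V:=L^2([-\pi,\pi],\C^d)$. Let $V_-$ and $V_+$ be the subspaces of functions supported in $[-\pi,0]$ and $[0,\pi]$. Let $\alpha$ be complex conjugation, and put $(\tau f)(t):=f(-t)$. The functions $e^{-i(n+1/2)t}e_j$ with $n\geq0$ and $1\leq j\leq d$ span a Lagrangian $L\subset V$. Its Fock space $F$ is the Hilbert completion of $\Lambda L$, with vacuum $\Omega$, grading operator $\eps$, and Clifford multiplication operators $c(f)$ for $f\in V$. We put
\[
N:=\{c(f)\mid f\in V_-\}''.
\]
The anti-unitary map $\alpha\tau$ preserves $L$, and so induces an anti-unitary operator $\Lambda_{\alpha\tau}$ on $F$. Let $\mathrm k$ act as $1$ on even vectors and as $i$ on odd ones.

\begin{theorem}\label{th:fermions}
\begin{enumerate}[(a)]
\item The operators $c(f)$, $f\in V$, act irreducibly on $F$. Every $\ell\in L\SO(d)$ has an \emph{implementer}, i.e., a unitary $U$ with $Uc(f)U^*=c(\ell f)$ for all $f\in V$.
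\item The vector $\Omega$ is cyclic and separating for $N$, and its modular conjugation is $J=\mathrm k^{-1}\Lambda_{\alpha\tau}$.
\end{enumerate}
\end{theorem}

For (a) see \cite[Theorems 2.4.2 and 3.3.5]{PR} and \cite[Proposition 6.3.1]{PS}. Part (b) goes back to Wassermann \cite[Sections 13--15]{Was}; for the present conventions see \cite[Section 4.2]{KW19}. By (b), $F$ is a standard form of $N$, and we take $L^2(N):=F$. In particular, $F$ is an $N$-$N$-bimodule with $a\lact v\ract b=aJb^*Jv$. The formula for $J$ enters only through its consequence
\begin{equation}\label{eq:J}
Jc(f)J=-i\,c(\alpha\tau f)\,\eps\qquad(f\in V).
\end{equation}

\subsection{Implementers for pairs of paths}

Let $\LG$ be the group of pairs $(\ell,U)$, where $\ell\in LG$ and $U$ implements the image of $\ell$ in $L\SO(d)$. An element of $\LG$ acts on $F$ through $U$, and we use the same letter for the element and the operator. By Theorem~\ref{th:fermions}(a), $\LG$ is a central extension of $LG$ by $\U(1)$. It is the extension used in \cite{KW20}, and we give it the same smooth structure.

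All elements of $\LG$ act by even operators. Indeed, $\eps U\eps$ implements the same loop as $U$, so it equals $\pm U$, and the sign is a homomorphism $L\SO(d)\to\{\pm1\}$. It is trivial on the image of $LG$, because this image is generated by squares: for $d\geq3$ the group $LG$ is connected and hence generated by exponentials, and for $d=2$ the map $G\to\SO(2)$ is the squaring map of the circle.

For $\gamma\in PG$ and $f\in V$ we write $\gamma f:=(\gamma\cup\gamma)f$. This action commutes with $\alpha\tau$. Conjugation by a lift of $\gamma\cup\gamma$ restricts to an automorphism $\theta_\gamma$ of $N$, which is determined by $\theta_\gamma(c(f))=c(\gamma f)$ for $f\in V_-$. We obtain a homomorphism $\theta:PG\to\Aut(N)$. Let
\[
\rho(\gamma):=L^2(\theta_\gamma)\in\U(F)
\]
be the canonical implementation of $\theta_\gamma$ (Theorem~\ref{th:haagerup}).

\begin{lemma}\label{lem:imp}
\begin{enumerate}[(a)]
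\item If $g\in\LG$ lies over $\gamma_1\cup\gamma_2$, then for all $a,b\in N$ and $v\in F$
\[
g(a\lact v\ract b)=\theta_{\gamma_1}(a)\lact gv\ract\theta_{\gamma_2}(b).
\]
\item The operator $\rho(\gamma)$ implements $\gamma\cup\gamma$. Thus $\rho$ defines a homomorphism $PG\to\LG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\in V_-$. Then $gc(f)g^*=c(\gamma_1f)$. Since $g$ is even and $\alpha\tau f\in V_+$, equation \eqref{eq:J} gives $g\,Jc(f)J\,g^*=Jc(\gamma_2f)J$. The claim follows because these $c(f)$ generate $N$.

(b) The operator $\eps$ normalizes $N$ and fixes $\Omega$, so it is the canonical implementation of the grading automorphism of $N$. That automorphism commutes with $\theta_\gamma$; hence $\eps$ commutes with $\rho(\gamma)$. For $f\in V_-$, conjugation by $\rho(\gamma)$ sends $c(f)$ to $c(\gamma f)$ and $Jc(f)J$ to $Jc(\gamma f)J$. By \eqref{eq:J}, it therefore sends $c(f')$ to $c(\gamma f')$ for $f'\in V_+$ as well.
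\end{proof}

So $\rho(\gamma)$ is the lift of $\gamma\cup\gamma$ that commutes with $J$ and preserves the positive cone. This is the property that characterizes the fusion factorization in \cite[Section 4.3]{KW20}. As there, the \emph{fusion product} of elements $g,h\in\LG$ over $\gamma_1\cup\gamma_2$ and $\gamma_2\cup\gamma_3$ is
\begin{equation}\label{eq:mu}
\mu(g,h):=g\,\rho(\gamma_2)^{-1}h .
\end{equation}
It lies over $\gamma_1\cup\gamma_3$.

\section{Fusive spin structures on loop space}\label{sec:spin}

We now pass from the typical fibre to bundles. Let $M$ be a spin manifold of dimension $d$, with spin frame bundle $\Spin(M)$.

\subsection{Spin frames and their fusion}

A \emph{spin structure} on $LM$ is a principal $\LG$-bundle $\Pc\to LM$ with a bundle map $\Pc\to L\Spin(M)$ that is equivariant along $\LG\to LG$. For $(\ph_1,\ph_2)\in P\Spin(M)^{[2]}$, let $\Pc(\ph_1,\ph_2)$ be the fibre of this map over $\ph_1\cup\ph_2$.

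\begin{definition}[\cite{Wal}]\label{def:fusive}
A \emph{fusive spin structure} is a spin structure together with $\U(1)$-bilinear maps
\[
\lambda:\Pc(\ph_1,\ph_2)\times\Pc(\ph_2,\ph_3)\to\Pc(\ph_1,\ph_3),\qquad(\ph_1,\ph_2,\ph_3)\in P\Spin(M)^{[3]},
\]
that are associative, take smooth families to smooth families, and satisfy
\begin{equation}\label{eq:equiv}
\lambda(pg,qh)=\lambda(p,q)\,\mu(g,h)
\end{equation}
whenever $(\gamma_1,\gamma_2,\gamma_3)\in PG^{[3]}$ and $g,h\in\LG$ lie over $\gamma_1\cup\gamma_2$ and $\gamma_2\cup\gamma_3$.
\end{definition}

A family of paths, parameterized by an open subset $W\subset\mathbb R^n$, is called smooth if it is smooth as a map on $W\times[0,\pi]$.

\begin{lemma}\label{lem:lifts}
Every $(\beta_1,\dots,\beta_k)\in PM^{[k]}$ has a lift $(\ph_1,\dots,\ph_k)\in P\Spin(M)^{[k]}$. For a smooth family in $PM^{[k]}$, such lifts and elements of $\Pc(\ph_i,\ph_j)$ can locally be chosen smoothly.
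\end{lemma}

\begin{proof}
We work near a parameter value $w_0$. Choose smoothly a frame at the common initial point, and let $\sigma_i(w)$ be its Levi-Civita parallel transport along $\beta_i(w)$. This path is constant on every interval on which $\beta_i(w)$ is. Define $r_i(w)\in G$ by $\sigma_i(w)(\pi)\,r_i(w)=\sigma_1(w)(\pi)$, and write $r_i(w)=r_i(w_0)\exp X_i(w)$ with $X_i$ smooth. Choose $\delta_i\in PG$ from $1$ to $r_i(w_0)$, and $\psi\in P\mathbb R$ from $0$ to $1$. Then the paths $\ph_i(w):=\sigma_i(w)\,\delta_i\exp(\psi X_i(w))$ have common ends. Finally, the principal $\U(1)$-bundle $\Pc\to L\Spin(M)$ has smooth local sections.
\end{proof}

\subsection{The fibres of the spinor bundle as bimodules}

The \emph{spinor bundle} is $\F:=(\Pc\times F)/\LG$. We identify $p\in\Pc$ with the unitary map $v\mapsto[p,v]$ from $F$ onto a fibre of $\F$. Then $pg=p\circ g$ for $g\in\LG$.

Likewise, the lifts of a path $\beta\in PM$ to $P\Spin(M)$ form a $PG$-torsor, and $\N_\beta$ is the von Neumann algebra associated to this torsor by $\theta$. We identify a lift $\ph$ with the isomorphism $N\to\N_\beta$, $a\mapsto[\ph,a]$. Then $\ph\gamma=\ph\circ\theta_\gamma$ for $\gamma\in PG$.

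If $(\ph_1,\ph_2)$ lifts $(\beta_1,\beta_2)\in PM^{[2]}$ and $p\in\Pc(\ph_1,\ph_2)$, we put
\begin{equation}\label{eq:bimod}
\ph_1(a)\lact pv\ract\ph_2(b):=p(a\lact v\ract b).
\end{equation}
Every other choice has the form $(\ph_1\gamma_1,\ph_2\gamma_2,pg)$ with $g$ over $\gamma_1\cup\gamma_2$, and gives the same actions by Lemma~\ref{lem:imp}(a). Hence $\F_{\beta_1\cup\beta_2}$ is an $\N_{\beta_1}$-$\N_{\beta_2}$-bimodule.

These algebras and bimodules are the completed fibres of the rigged bundles of \cite[Sections 5.1 and 5.2]{KW20}. In the notation used there, $\ph(a)=[\ph\cup\ph,a]$ for $a$ in the Clifford algebra of $V_-$, and the trivializations $u_1,u_2,\nu$ are our $\ph_1^{-1},\ph_2^{-1},p^{-1}$.

\section{Fusion in the spinor bundle on loop space}\label{sec:main}

From now on $(\Pc,\lambda)$ is a fusive spin structure. We abbreviate $\N_i:=\N_{\beta_i}$, $\F_{ij}:=\F_{\beta_i\cup\beta_j}$ and $\chi_{ijk}:=\chi_{\beta_i,\beta_j,\beta_k}$.

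\subsection{Fusion of spinors}

Since $F=L^2(N)$, the bounded vectors of $F$ are the elements of $N$. The Connes fusion of the free fermions is the unitary map $\chi:F\boxtimes_NF\to F$, $a\otimes v\mapsto av$.

\begin{theorem}\label{th:main}
For every $(\beta_1,\beta_2,\beta_3)\in PM^{[3]}$ there is exactly one unitary intertwiner $\chi_{123}$ of $\N_1$-$\N_3$-bimodules such that the diagram
\[
\xymatrix@C=5em{
\F_{12}\boxtimes_{\N_2}\F_{23}\ar[r]^-{\chi_{123}}\ar[d]_{p^{-1}\boxtimes q^{-1}}&\F_{13}\ar[d]^{\lambda(p,q)^{-1}}\\
F\boxtimes_NF\ar[r]_-{\chi}&F}
\]
commutes for all lifts $(\ph_1,\ph_2,\ph_3)\in P\Spin(M)^{[3]}$ of $(\beta_1,\beta_2,\beta_3)$ and all $p\in\Pc(\ph_1,\ph_2)$, $q\in\Pc(\ph_2,\ph_3)$. It is given by
\begin{equation}\label{eq:formula}
\chi_{123}(\hat p\otimes qv)=\lambda(p,q)v,\qquad\text{where}\quad\hat p:=p\,L^2(\ph_2)^*:L^2(\N_2)\to\F_{12}.
\end{equation}
\end{theorem}

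\begin{proof}
Choose $\ph_i$, $p$ and $q$ by Lemma~\ref{lem:lifts}. The map $\hat p$ is unitary and right $\N_2$-linear, so that
\[
m_{p,q}:F\to\F_{12}\boxtimes_{\N_2}\F_{23},\qquad v\mapsto\hat p\otimes qv,
\]
is an isometry. For $a\in N$ we have $p\,a\,L^2(\ph_2)^*=\hat p\,\ph_2(a)$. Moving $\ph_2(a)$ across the tensor sign by \eqref{eq:balanced}, and using \eqref{eq:bimod}, we get
\begin{equation}\label{eq:key}
p\,a\,L^2(\ph_2)^*\otimes qv=m_{p,q}(av).
\end{equation}
Every bounded vector $x$ of $\F_{12}$ has the form $p\,a\,L^2(\ph_2)^*$, since $p^*xL^2(\ph_2)$ commutes with the right action on $F$. Thus \eqref{eq:key} shows that $m_{p,q}$ is onto. The left hand side of \eqref{eq:key} is $\ph_1(a)\lact m_{p,q}(v)$, so $m_{p,q}$ intertwines the left actions along $\ph_1$. It intertwines the right actions along $\ph_3$ because $q$ does. The unitary $\lambda(p,q):F\to\F_{13}$ has the same two properties. Hence $\lambda(p,q)\,m_{p,q}^{-1}$ is a unitary intertwiner of $\N_1$-$\N_3$-bimodules.

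By definition \eqref{eq:fusedmaps}, $p^{-1}\boxtimes q^{-1}$ sends $\hat p\otimes qv$ to $1\otimes v$, which $\chi$ sends to $v$. So the diagram for $(p,q)$ commutes if and only if $\chi_{123}=\lambda(p,q)\,m_{p,q}^{-1}$. This proves uniqueness and \eqref{eq:formula}. It remains to see that this map is independent of the choices.

Any other choice has the form $(\ph_i\gamma_i,\,pg,\,qh)$, with $(\gamma_1,\gamma_2,\gamma_3)\in PG^{[3]}$ and $g,h\in\LG$ over $\gamma_1\cup\gamma_2$ and $\gamma_2\cup\gamma_3$. We have $L^2(\ph_2\gamma_2)=L^2(\ph_2)\rho(\gamma_2)$. The element $g\rho(\gamma_2)^{-1}$ lies over $\gamma_1\gamma_2^{-1}\cup1$. By Lemma~\ref{lem:imp}(a) it commutes with the right action on $F$, so it acts by an element of $N$. Therefore \eqref{eq:key} and \eqref{eq:mu} give
\[
m_{pg,qh}(v)=p\,g\rho(\gamma_2)^{-1}L^2(\ph_2)^*\otimes qhv=m_{p,q}\big(g\rho(\gamma_2)^{-1}hv\big)=m_{p,q}\big(\mu(g,h)v\big).
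\]
By \eqref{eq:equiv}, $\lambda(p,q)$ is multiplied from the right by the same operator $\mu(g,h)$. Hence $\lambda(p,q)\,m_{p,q}^{-1}$ does not change.
\end{proof}

\subsection{Associativity and smoothness}

The next two statements are Propositions 5.3.3 and 5.3.5 of \cite{KW20}. We derive both from formula \eqref{eq:formula}.

\begin{proposition}\label{prop:ass}
For all $(\beta_1,\dots,\beta_4)\in PM^{[4]}$ we have
\[
\chi_{134}\circ(\chi_{123}\boxtimes1)=\chi_{124}\circ(1\boxtimes\chi_{234})\circ\mathsf a,
\]
where $\mathsf a$ is the associator of Connes fusion.
\end{proposition}

\begin{proof}
Choose a lift $(\ph_1,\dots,\ph_4)$ and spin frames $p\in\Pc(\ph_1,\ph_2)$, $q\in\Pc(\ph_2,\ph_3)$, $r\in\Pc(\ph_3,\ph_4)$. Let $\hat p\odot\hat q$ be the bounded vector $\zeta\mapsto\hat p\otimes\hat q\zeta$, as in \eqref{eq:associator}. It equals $m_{p,q}L^2(\ph_3)^*$. So it is unitary, and \eqref{eq:formula} gives $\chi_{123}\circ(\hat p\odot\hat q)=\widehat{\lambda(p,q)}$. By unitarity, the vectors $(\hat p\odot\hat q)\otimes rv$ with $v\in F$ exhaust $(\F_{12}\boxtimes\F_{23})\boxtimes\F_{34}$. The two sides act on them by
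\begin{align*}
(\hat p\odot\hat q)\otimes rv&\mapsto\widehat{\lambda(p,q)}\otimes rv\mapsto\lambda(\lambda(p,q),r)v,\\
(\hat p\odot\hat q)\otimes rv&\mapsto\hat p\otimes(\hat q\otimes rv)\mapsto\hat p\otimes\lambda(q,r)v\mapsto\lambda(p,\lambda(q,r))v.
\end{align*}
The results agree since $\lambda$ is associative.
\end{proof}

Let $F^{\mathrm s}\subset F$ be the Fr\'echet space of smooth vectors for the group of implementers of orthogonal operators preserving $V_\pm$. Consider a smooth family in $PM^{[3]}$. Following \cite[Section 5.3]{KW20}, we call a section of $\F_{12}\boxtimes\F_{23}$ along this family \emph{smooth} if it is locally of the form $w\mapsto m_{p(w),q(w)}v(w)$, where the lifts $\ph_i$, the spin frames $p,q$, and the $F^{\mathrm s}$-valued map $v$ are smooth. Such lifts and spin frames exist by Lemma~\ref{lem:lifts}.

\begin{proposition}\label{prop:smooth}
The maps $\chi_{123}$ take smooth sections to smooth sections of the spinor bundle.
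\end{proposition}

\begin{proof}
By \eqref{eq:formula}, the image is locally $w\mapsto[\lambda(p(w),q(w)),v(w)]$, and $w\mapsto\lambda(p(w),q(w))$ is a smooth map to $\Pc$.
\end{proof}

\subsection{String structures}\label{sec:string}

This section is not needed for Theorem~\ref{th:main}. For $d\geq5$ the extension $\LG$ is the basic one \cite[Theorem 3.26]{KW19}. A string structure with connection yields a fusive spin structure for another model of the basic extension, obtained by transgression, which has its own fusion product \cite{Wal}. The two fusion products are compared in \cite[Theorem 6.4]{KW19}. The following proposition shows that any isomorphism of the two central extensions identifies them, so that Theorem~\ref{th:main} applies. It is a variant, without smoothness assumptions, of the uniqueness of fusion factorizations due to Ludewig and Waldorf \cite{LW}. The idea of excluding characters of a path group is theirs.

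\begin{proposition}
Let $d\geq3$. Suppose that $\mu'$ assigns to elements $g,h\in\LG$ over $\gamma_1\cup\gamma_2$ and $\gamma_2\cup\gamma_3$ an element over $\gamma_1\cup\gamma_3$, and that $\mu'$ is $\U(1)$-bilinear, associative, and a group homomorphism. Then $\mu'=\mu$.
\end{proposition}

\begin{proof}
We first show that $PG$ is generated by commutators. Given $\gamma\in PG$, choose a smooth $\psi:[0,\pi]\to[0,\pi]$, constant near the ends, with $\gamma\circ\psi=\gamma$. The paths $\gamma\circ(s\psi)$, $0\leq s\leq1$, join $\gamma$ to a constant path, and $G$ is connected. Hence $PG$ is generated by the paths with values in any given neighbourhood of $1$. In canonical coordinates of the second kind, such a path is a product of paths $\exp(fE)$, where $f\in P\mathbb R$ and $E\in\mathfrak{so}(d)$ generates the rotations of a coordinate plane. Since $d\geq3$, some $u\in G$ satisfies $\operatorname{Ad}_uE=-E$. Then $\exp(fE)$ is the commutator of $\exp(fE/2)$ and $u$.

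The equation $\mu'(\rho(\gamma),\rho(\gamma))=z(\gamma)\rho(\gamma)$ defines a homomorphism $z:PG\to\U(1)$, which is therefore trivial. So each $\rho(\gamma)$ is idempotent for $\mu'$. Bilinearity allows cancellation, and associativity then shows that the $\rho(\gamma)$ are two-sided units. Consequently,
\[
\mu'(g,h)=\mu'\big(g\rho(\gamma_2)^{-1},\rho(1)\big)\,\mu'\big(\rho(\gamma_2),h\big)=g\rho(\gamma_2)^{-1}h.\qedhere
\]
\end{proof}

\appendix

\section{Bimodules of von Neumann algebras}\label{app}

\subsection{Standard forms}

A \emph{standard form} of a von Neumann algebra $A$ is a faithful normal representation on a Hilbert space $L^2(A)$, together with an anti-unitary involution $J$ and a self-dual cone $P$, such that $JAJ=A'$, $JzJ=z^*$ for central $z$, $J$ fixes $P$ pointwise, and $aJaJP\subset P$ for all $a\in A$. It is an $A$-$A$-bimodule with $\zeta\ract b:=Jb^*J\zeta$. Since $JAJ=A'$, the bounded operators commuting with the right action are exactly the elements of $A$.

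A cyclic and separating vector $\Omega$ gives a standard form, in which $J$ is the modular conjugation and $P$ is the closure of $\{aJaJ\Omega\mid a\in A\}$ \cite[Section IX.1]{Ta}. A unitary that normalizes $A$ and fixes $\Omega$ commutes with the Tomita operator. Hence it commutes with $J$ and preserves $P$.

\begin{theorem}[{\cite[Theorem 2.3]{Ha}}]\label{th:haagerup}
Let $\phi:A\to B$ be an isomorphism of von Neumann algebras with given standard forms. There is a unique unitary $L^2(\phi):L^2(A)\to L^2(B)$ that satisfies $L^2(\phi)aL^2(\phi)^*=\phi(a)$ for all $a\in A$, intertwines the conjugations, and maps the cone onto the cone.
\end{theorem}

We call $L^2(\phi)$ the \emph{canonical implementation} of $\phi$. It intertwines the right actions along $\phi$, and uniqueness gives $L^2(\phi\circ\phi')=L^2(\phi)L^2(\phi')$.

\subsection{Connes fusion}

We follow \cite[Section IX.3]{Ta}. Let $H$ be a right and $K$ a left $A$-module. A \emph{bounded vector} of $H$ is a bounded right module map $x:L^2(A)\to H$, and $\D(H)$ denotes the space of these. For $x,y\in\D(H)$ we have $y^*x\in A$. The \emph{Connes fusion} $H\boxtimes_AK$ is the Hausdorff completion of $\D(H)\otimes K$ with respect to
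\[
\langle x\otimes\xi,y\otimes\eta\rangle:=\langle y^*x\lact\xi,\eta\rangle .
\]
It inherits left actions from $H$ and right actions from $K$. The formula for the inner product gives
\begin{equation}\label{eq:balanced}
xa\otimes\xi=x\otimes(a\lact\xi)\qquad(a\in A).
\end{equation}
If unitaries $S:H\to H'$ and $T:K\to K'$ intertwine the actions along an isomorphism $\phi:A\to B$, then
\begin{equation}\label{eq:fusedmaps}
(S\boxtimes T)(x\otimes\xi):=S\,x\,L^2(\phi)^*\otimes T\xi
\end{equation}
defines a unitary, because $(SyL^2(\phi)^*)^*(SxL^2(\phi)^*)=\phi(y^*x)$. These are the definitions of \cite[Appendix A.2]{KW20}, where $L^2(A)$ is realized through a faithful normal state and different realizations are identified by Theorem~\ref{th:haagerup}.

Finally, let $K$ be an $A$-$B$-bimodule and $R$ a left $B$-module. For $x\in\D(H)$ and $y\in\D(K)$, define $x\odot y\in\D(H\boxtimes_AK)$ by $\zeta\mapsto x\otimes y\zeta$. The \emph{associator} is the unitary
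\begin{equation}\label{eq:associator}
\mathsf a:(H\boxtimes_AK)\boxtimes_BR\to H\boxtimes_A(K\boxtimes_BR),\qquad(x\odot y)\otimes\eta\mapsto x\otimes(y\otimes\eta).
\end{equation}
In \cite{Ta,KW20} it is written as $(x\otimes\xi)\otimes y'\mapsto x\otimes(\xi\otimes y')$, with $y':L^2(B)\to R$ a left module map. The two descriptions of Connes fusion involved are identified by $y\zeta\otimes y'=y\otimes y'\zeta$. Taking $\xi=y\zeta$ and $\eta=y'\zeta$ turns that formula into \eqref{eq:associator}.

\begin{thebibliography}{KLW23}
\small

\bibitem[Ha]{Ha} U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975), 271--283.

\bibitem[Ki]{Ki} T.~Killingback, \emph{World-sheet anomalies and loop geometry}, Nuclear Phys. B 288 (1987), 578--588.

\bibitem[KLW22]{KLW22} P.~Kristel, M.~Ludewig and K.~Waldorf, \emph{The stringor bundle}, arXiv:2206.09797.

\bibitem[KLW23]{KLW23} P.~Kristel, M.~Ludewig and K.~Waldorf, \emph{A representation of the string 2-group}, arXiv:2308.05139.

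\bibitem[KW19]{KW19} P.~Kristel and K.~Waldorf, \emph{Fusion of implementers for spinors on the circle}, Adv. Math. 402 (2022), arXiv:1905.00222.

\bibitem[KW20]{KW20} P.~Kristel and K.~Waldorf, \emph{Connes fusion of spinors on loop space}, arXiv:2012.08142.

\bibitem[Lu]{Lu} M.~Ludewig, \emph{The spinor bundle on loop space}, arXiv:2305.12521.

\bibitem[LW]{LW} M.~Ludewig and K.~Waldorf, \emph{Lie 2-groups from loop group extensions}, arXiv:2303.13176.

\bibitem[PR]{PR} R.~Plymen and P.~Robinson, \emph{Spinors in Hilbert space}, Cambridge University Press, 1994.

\bibitem[PS]{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[ST]{ST} S.~Stolz and P.~Teichner, \emph{The spinor bundle on loop space}, preprint, 2005.

\bibitem[Ta]{Ta} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[Wal]{Wal} K.~Waldorf, \emph{Spin structures on loop spaces that characterize string manifolds}, Algebr. Geom. Topol. 16 (2016), 675--709, arXiv:1209.1731.

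\bibitem[Was]{Was} A.~Wassermann, \emph{Operator algebras and conformal field theory III}, Invent. Math. 133 (1998), 467--538, arXiv:math/9806031.

\end{thebibliography}

\end{document}
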